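\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\draw}[2]{#1\leftarrow #2.\;}
\newcommand{\new}[2]{#1\Leftarrow #2.\;}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\Nets}{\mathcal{N}}
\newcommand{\Zed}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}

\title{On the Equational Theory of Hierarchical Dirichlet Processes}
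\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We axiomatise equivalence of first-order programs which create and
  sample Dirichlet processes, organised in hierarchies of any depth.
  Commutativity, discardability and conjugacy, together with the usual
  laws of names and of finite probability, are proved complete for the
  measure-theoretic semantics. Provable equality is decidable and
  coincides with contextual equivalence. This covers the Chinese
  restaurant franchise, and so extends the completeness theorem for the
  Beta-Bernoulli process to the nonparametric, hierarchical setting
  proposed by Staton, Stein, Yang, Ackerman, Freer and Roy.
\end{abstract}

\section{Introduction}

The Dirichlet process~\cite{Fer73} is the basic prior of Bayesian
nonparametrics. It is a random probability distribution with infinitely
many atoms, scattered around a given \emph{base} distribution. The base
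can itself be drawn from a Dirichlet process, and one then obtains the
hierarchical Dirichlet process~\cite{TJBB06}, the standard way of
letting several groups of data share an unbounded number of clusters.
Probabilistic programming languages have offered such priors as
primitives since Church~\cite{GMRBT08}. A programmer sees them through
an abstract interface, which allows one to create a process, to draw
from it, and to compare the results.

Which program transformations does this interface allow? Three families
come to mind. Independent commands can be swapped, unused commands can
be dropped, and a draw from a newly created process can be replaced by a
draw from its base followed by the creation of an updated process. These
laws are known as \emph{commutativity}, \emph{discardability} and
\emph{conjugacy}. Staton, Stein, Yang, Ackerman, Freer and
Roy~\cite{SSYAFR18} proved that they account for every valid equation
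about the Beta-Bernoulli process, in which the random object is the bias
of a coin. They proposed to carry this analysis over to nonparametric
and hierarchical models, and gave the interface of the Chinese
restaurant franchise, the two-level Dirichlet process, as their example.
As far as we know, no completeness theorem has been obtained since, even
for Dirichlet processes with no hierarchy.

We prove such a theorem here, for hierarchies of arbitrary shape and
depth and for arbitrary positive rational hyperparameters. An equation
between first-order programs is derivable from the three laws above, and
from those of names and finite probability, exactly when it holds in the
measure-theoretic model, and exactly when no context can refute it. The
proof also decides whether this is the case. The outcome could have been
different: for hierarchies of \emph{finite} Dirichlet distributions,
which are the closest relatives of the Beta-Bernoulli process, the same
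axioms turn out to be incomplete.

Our debt to~\cite{SSYAFR18} is substantial. We take from it the format
of the theory, and the strategy of pushing binders to the leaves,
raising hyperparameters to a common total and symmetrising, so that
completeness becomes a problem of linear independence. In that paper the
problem is solved by Bernstein polynomials, since every random parameter
is either returned or can be dropped. In a hierarchy a process can be
neither, and dealing with this is our main task. The equational
treatment of names follows Staton~\cite{Sta13}, and their interpretation
as uniformly random reals is studied in~\cite{SSSW21}. Other complete
theories concern finitely supported distributions~\cite{Sto49,PTSZ25}.
Hierarchical and graph-like interfaces have been related to
exchangeability in~\cite{JLSY21,AFKKMRSY24}, where the goal is a
representation theorem rather than an axiomatisation. Finally, our
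analysis is related to the identifiability of
mixtures~\cite{Tei61,Ant74} and to the recovery of a Dirichlet base
measure~\cite{Ngu16}, although we need a local statement about signed
mixtures, which we prove from scratch.

The remainder of this section explains the difficulty on an example.
Section~\ref{sec:calculus} introduces the calculus and its model, and
Section~\ref{sec:normal} derives normal forms. The heart of the paper is
Section~\ref{sec:hidden}, where the law of the returned values is shown
to determine the hidden part of a hierarchy. The main results are
collected in Section~\ref{sec:main}.

\subsection*{Hidden Processes, Informally}
Following the culinary tradition, we call \emph{dishes} the values drawn
from a process. Consider the program
\[
  t\;=\;\new{F}{*}\new{R}{2F}x(R).
\]
It creates a franchise $F$, whose base $*$ always produces a new dish.
It then creates a restaurant $R$ with base $F$ and concentration $2$,
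and passes $R$ to the continuation $x$. Discardability allows us to
insert a useless draw from $R$. By conjugacy this becomes a draw from
$F$, and then a draw from $*$, each process being updated on the way:
\[
  t\;=\;\draw{a}{*}\new{F}{*+a}\new{R}{2F+a}x(R).
\]
The two sides look different, and neither $a$ nor $F$ is ever shown to
$x$. To prove completeness we have to know that all coincidences between
hidden structures arise in this way.

The idea is to climb the hierarchy. From the law of $R$ we first recover
the law of its parameter, here the measure $2F+\delta_a$. We would then
like to split this measure into $F$ and $a$, but an atom of mass $1.3$
may come from either summand. The ambiguity disappears when all atoms of
$F$ are lighter than $\frac12$, for then $\delta_a$ is the integer part
of the measure. So we only learn the law of $F$ on the set of
distributions with light atoms. This turns out to be enough: by analytic
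continuation, that fragment of the law of $F$ determines the law of the
parameter of $F$, and the climb can go on.

\subsection*{Notations}
We write $I$ for $[0,1)$ and $\lambda$ for Lebesgue measure on it. Sets
of finite measures on $I$ carry the $\sigma$-algebra generated by the
maps $M\mapsto M(A)$. We abbreviate $M(\{a\})$ to $M(a)$, and write
$|M|$ for $M(I)$. A signed measure \emph{vanishes on} a set if it gives
mass $0$ to all its measurable subsets. The abbreviation ``a.s.'' stands
for ``almost surely''.

\section{A Calculus of Dirichlet Processes}\label{sec:calculus}
The calculus is a parameterised algebraic theory~\cite{Sta13}. A term
stands for a first-order program, and its continuation variables mark
the ways in which the program can return.

\subsection{Terms and Axioms}
There are two sorts of \Def{parameters}: \Def{dishes} $a,b,c$ and
\Def{processes} $P,Q,G$. There is one constant $*$ of sort process. Each
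\Def{continuation variable} $x$ expects a fixed list of sorts. A
\Def{menu} $m=\sum_i r_ia_i$ is a finite, possibly empty, linear
combination of dishes with positive rational weights, and
$|m|=\sum_ir_i$.

\begin{definition}
  \Def{Terms} are generated by
  \[
    t,u\;::=\;x(\vec\pi)\;\mid\;t\oplus_ru\;\mid\;[a=b](t,u)\;\mid\;
    \draw{a}{P}t\;\mid\;\new{G}{\theta P+m}t
  \]
  where $\vec\pi$ is a list of dishes and processes of the expected
  sorts, $r\in[0,1]$ and $\theta>0$ are rational, and $P$ may be $*$.
  The last two constructs bind $a$ and $G$. In the last one, $P$ is the
  \Def{parent} of $G$, $\theta$ is its \Def{concentration}, $m$ is its
  menu, and $\theta+|m|$ is its \Def{total}.
\end{definition}

The term $t\oplus_ru$ runs $t$ with probability $r$ and $u$ otherwise.
The test $[a=b](t,u)$ runs $t$ if the dishes are equal and $u$
otherwise. The term $\draw{a}{P}t$ draws a dish from $P$, and
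$\new{G}{\theta P+m}t$ creates a Dirichlet process. By the
\emph{free processes} of a term we mean its free process parameters, so
$*$ is not one of them.

\begin{example}
  The Chinese restaurant franchise with concentrations $\gamma$ and
  $\alpha$ is a fragment of the calculus. A franchise is created by
  $F\Leftarrow\gamma*$ and one of its restaurants by
  $R\Leftarrow\alpha F$. A customer is seated by $a\leftarrow R$, and
  the test tells whether two customers eat the same dish. Nonempty menus
  are needed to express posteriors.
\end{example}

\begin{definition}
  \Def{Provable equality}, written $\vdash t=u$, is the least congruence
  which contains the following axioms and is closed under well-sorted,
  capture-avoiding substitution for parameters and for continuation
  variables.
  \begin{description}
  \item[Convexity.] $x\oplus_1y=x$, \ $x\oplus_rx=x$, \
    $x\oplus_ry=y\oplus_{1-r}x$, and, if $rs\neq1$,
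    \[(x\oplus_ry)\oplus_sz=x\oplus_{rs}(y\oplus_{(s-rs)/(1-rs)}z).\]
  \item[Commutativity.] Any two of the four operations commute, provided
    that neither mentions the parameter bound by the other. For instance
    \begin{align*}
      \draw{a}{P}\new{G}{\theta Q+m}x(a,G)&=\new{G}{\theta Q+m}\draw{a}{P}x(a,G),\\
      \draw{a}{P}[b=c](x(a),y(a))&=[b=c](\draw{a}{P}x(a),\draw{a}{P}y(a)).
    \end{align*}
  \item[Discardability.] $[a=b](x,x)=x$, \ $\draw{a}{P}x=x$, \
    $\new{G}{\theta P+m}x=x$.
  \item[Equality.] $[a=a](x,y)=x$, \ $[a=b](x,y)=[b=a](x,y)$, and
    \[
      [a=b](x(a),y)=[a=b](x(b),y),\qquad
      [a=b]([a=b](x,y),[a=b](z,w))=[a=b](x,w).
    \]
  \item[Freshness.] $\draw{a}{*}[a=b](x(a),y(a))=\draw{a}{*}y(a)$.
  \item[Conjugacy.] For $m=\sum_ir_ia_i$ and $T=\theta+|m|$,
    \begin{align*}
      \new{G}{\theta P+m}\draw{a}{G}x(G,a)\;=\;{}
        &\tfrac{\theta}{T}\cdot\big(\draw{a}{P}\new{G}{\theta P+m+a}x(G,a)\big)\\
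        &+\textstyle\sum_i\tfrac{r_i}{T}\cdot\big(\new{G}{\theta P+m+a_i}x(G,a_i)\big).
    \end{align*}
  \end{description}
\end{definition}

The last axiom is written as a convex combination. This is unambiguous,
because two terms built from variables by $\oplus$ alone are equal under
the convexity axioms exactly when they give each variable the same
weight~\cite{Sto49}. We will often use discardability and commutativity
together, to move an operation out of a single branch, as in
$(\draw{a}{P}t)\oplus_ru=\draw{a}{P}(t\oplus_ru)$ for $a$ not free in
$u$.

\subsection{The Measure-Theoretic Model}
For a finite measure $M\neq0$ on $I$, the Dirichlet process $\DP(M)$ is
the law of a random probability measure $G$ such that, for each finite
Borel partition $A_1,\dots,A_k$ of $I$, the vector $(G(A_i))_i$ has the
Dirichlet distribution with parameters $(M(A_i))_i$. In particular,
$G(A)>0$ a.s.\ if $M(A)>0$, and $G(A)=0$ a.s.\ otherwise. The map
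$M\mapsto\DP(M)$ is a probability kernel. We use three classical facts,
all of which can be found in~\cite[Chapter~4]{GV17}.
\begin{enumerate}
\item[(D1)] Drawing $G$ from $\DP(M)$ and then $a$ from $G$ gives the
  same joint law as drawing $a$ from $M/|M|$ and then $G$ from
  $\DP(M+\delta_a)$~\cite{Fer73}.
\item[(D2)] If $M(A)>0$, the normalised restriction of $G$ to $A$ has
  law $\DP(M|_A)$.
\item[(D3)] A sample of $\DP(\theta\lambda)$ is purely atomic, and its
  atoms have masses $V_j\prod_{i<j}(1-V_i)$ for $j\geq1$, where the
  $V_i$ are independent with law $\mathrm{Beta}(1,\theta)$~\cite{Set94}.
\end{enumerate}

\begin{definition}
  An \Def{environment} $\rho$ maps dishes to points of $I$, process
  parameters to probability measures on $I$, and $*$ to $\lambda$. It
  maps a menu $\sum_ir_ia_i$ to $\sum_ir_i\delta_{\rho(a_i)}$. The
  \Def{denotation} $\sem t\rho$ is a probability measure on pairs of a
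  continuation variable and a list of values for its arguments:
  \begin{align*}
    \sem{x(\vec\pi)}\rho&=\delta_{(x,\rho(\vec\pi))}\\
    \sem{t\oplus_ru}\rho&=r\,\sem t\rho+(1-r)\,\sem u\rho\\
    \sem{[a=b](t,u)}\rho&=\sem t\rho\text{ if }\rho(a)=\rho(b),
       \text{ and }\sem u\rho\text{ otherwise}\\
    \sem{\draw{a}{P}t}\rho&=\textstyle\int\sem t\rho[a\mapsto s]\;\rho(P)(ds)\\
    \sem{\new{G}{\theta P+m}t}\rho&=\textstyle\int\sem t\rho[G\mapsto g]\;
       \DP(\theta\rho(P)+\rho(m))(dg).
  \end{align*}
\end{definition}

\begin{proposition}\label{prop:sound}
  If $\vdash t=u$ then $\sem t\rho=\sem u\rho$ for every $\rho$.
\end{proposition}
\begin{proof}
  Commutativity holds by Fubini's theorem, discardability because all
  kernels have mass $1$, freshness because $\lambda$ has no atoms, and
  conjugacy by (D1). The other axioms are immediate. Substitution is
  interpreted by composition of kernels, and so preserves equality.
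\end{proof}

\section{Normal Forms}\label{sec:normal}
This section is purely syntactic, and all its constructions are
effective. Its aim is to rewrite a term so that it first consults its
free parameters, then makes a finite random choice, and only at the end
creates processes.

\subsection{Networks}
\begin{definition}
  A \Def{network} is a term
  \[
    \draw{f_1}{*}\cdots\draw{f_j}{*}
    \new{G_1}{\theta_1P_1+m_1}\cdots\new{G_k}{\theta_kP_k+m_k}x(\vec\pi).
  \]
  The $f_i$ are its \Def{fresh dishes} and the $G_i$ its \Def{bound
  processes}. It is \Def{reduced} if each $f_i$ occurs in a menu or in
  $\vec\pi$, and each $G_i$ occurs in $\vec\pi$ or is the parent of a
  bound process. A \Def{spine} is a term built from networks by
  $\oplus_r$, tests, and draws from free processes.
\end{definition}

We identify networks which differ only in the names and the order of
their binders, since they are provably equal. By discardability, every
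network is provably equal to a reduced one. The bound processes of a
network form a forest under the parent relation.

\begin{lemma}\label{lem:spine}
  Every term is provably equal to a spine whose networks are reduced.
\end{lemma}
\begin{proof}
  By induction on the term, it suffices to show that, for a spine $s$,
  both $\draw{a}{*}s$ and $\new{G}{\theta P+m}s$ are provably equal to
  spines. In both cases we use induction on the depth of $s$, counting
  networks as leaves.

  The binder $a\leftarrow*$ commutes with choices, with draws, and with
  tests not involving $a$. A test involving $a$ is removed by the
  equality and freshness axioms. On reaching a network, $a$ becomes one
  of its fresh dishes.

  The binder $G\Leftarrow\theta P+m$ commutes with choices, with tests,
  and with draws from processes other than $G$. On reaching a network,
  it commutes with the fresh dishes and becomes a bound process. If
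  $s=\draw{a}{G}s'$, conjugacy gives a convex combination of the terms
  \[
    \new{G}{\theta P+m+a_i}s'[a_i/a]\qquad\text{and}\qquad
    \draw{a}{P}\new{G}{\theta P+m+a}s'.
  \]
  The induction hypothesis applies to the binders of $G$. The remaining
  draw from $P$ is allowed in a spine if $P\neq*$, and is handled by the
  previous paragraph otherwise.
\end{proof}

\subsection{Balancing}
The example of the introduction shows that distinct networks can be
equal. We remove this redundancy by fixing the totals. A single common
total is not available, because updating a process may update its
ancestors too. We therefore let the total depend on the position in the
forest.

\begin{definition}
  The \Def{height} of a bound process is $0$ if it has no children, and
  one more than the greatest height of a child otherwise. Given a
  sequence $N=(N_0,N_1,\dots)$ of positive integers, a network is
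  \Def{$N$-balanced} if the total of each bound process of height $h$
  lies in $[N_h,N_h+1)$.
\end{definition}

\begin{lemma}\label{lem:balance}
  For any two terms there is an $N$ such that both are provably equal to
  spines whose networks are reduced and $N$-balanced.
\end{lemma}
\begin{proof}
  Let $G$ be a bound process of a reduced network. Insert an unused draw
  from $G$ just after its binder, and apply conjugacy. In every summand
  the total of $G$ has grown by $1$, and in one summand there is a new
  draw from the parent of $G$. If that parent is bound, move the draw up
  to its binder and apply conjugacy again. Continue until the draw is
  from $*$ or from a free process. After moving choices and this last
  draw to the front, we obtain a spine. Its networks are reduced and
  have the same forest as the original one. In each of them the total of
  $G$ has grown by $1$, the totals of its proper ancestors by $0$ or
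  $1$, and the other totals are unchanged.

  Now apply Lemma~\ref{lem:spine} to both terms, and treat the heights
  $h=0,1,\dots$ in turn. Choose an integer $N_h$ above all the current
  totals at height $h$, and repeat the step above until they all lie in
  $[N_h,N_h+1)$. This affects no other process of height at most $h$.
\end{proof}

\subsection{Symmetric Normal Forms}
Let $A$ be a finite ordered set of dishes. Given a partition $E$ of $A$,
the \emph{representative} of a class is its least element. For a family
of terms $t_E$ indexed by the partitions, $\case_A(t_E)_E$ is the
following decision tree. It takes the dishes in order, and compares each
with the representatives found so far until a test succeeds. It runs
$t_E$ when the partition found is $E$.

\begin{lemma}\label{lem:case}
  We have $\vdash t=\case_A(t)_E$. Moreover, in the branch $E$ of a term
  $\case_A(t_E)_E$, one may replace a dish of $A$ by its representative,
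  and resolve an outermost test between dishes of $A$ according to $E$.
\end{lemma}
\begin{proof}
  The first claim follows from discardability. A dish which is not a
  representative has been compared successfully with its representative,
  so the third equality axiom gives the replacement. It remains to
  resolve a test $[a=b](u,v)$ between representatives. If $a$ and $b$
  are the same dish, we use the first equality axiom. Otherwise the
  branch lies on the negative side of an earlier test between $a$ and
  $b$. We move the inner test up to that one, and the last equality
  axiom replaces it by $v$.
\end{proof}

Fix finite sets containing the free dishes and the free processes of the
terms under consideration. Let $\vec c\leftarrow\vec P$ denote $K$ draws
from each of these processes, and let $P_c$ be the process from which
$c$ is drawn. Let $A$ consist of the free dishes and of $\vec c$.

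\begin{definition}
  A \Def{$(K,N)$-form} is a term
  \[
    t\;=\;\draw{\vec c}{\vec P}\case_A(t_E)_E
  \]
  in which each $t_E$ is a convex combination of reduced $N$-balanced
  networks, whose free dishes are representatives for $E$.

  Given $v:A\to I$, let $E$ be the partition it induces. Replacing each
  representative $a$ by the point $v(a)$ turns the networks of $t_E$
  into \Def{concrete networks}. We write $W_t(v)$ for the resulting
  finite distribution on concrete networks. The form is a \Def{normal
  form} if $W_t(v)$ does not change when the values of the draws from
  any one process are permuted.
\end{definition}

Distinct representatives receive distinct points, so $W_t(v)$ determines
the weight of each network in $t_E$. Hence two $(K,N)$-forms with
$W_t=W_u$ are provably equal.

\begin{proposition}\label{prop:nf}
  Given two terms, one can compute $K$, $N$ and two $(K,N)$-normal forms
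  to which they are provably equal.
\end{proposition}
\begin{proof}
  Start from Lemma~\ref{lem:balance}. Move all draws from free processes
  to the front, and add unused draws until there are $K$ for each
  process. Below them, move tests above choices and apply
  Lemma~\ref{lem:case}. Identifying dishes changes neither totals nor
  reducedness, so we get $(K,N)$-forms.

  By commutativity, a form is provably equal to each term obtained by
  permuting, in its body, the dishes drawn from the same process. It is
  therefore provably equal to the uniform convex combination of all
  these terms. Moving this combination under the draws and applying
  Lemma~\ref{lem:case} again, we obtain a form whose weights are the
  averages of the original ones over all such permutations.
\end{proof}

\section{Recovering Hidden Processes}\label{sec:hidden}
We now show that balanced concrete networks have linearly independent
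denotations. Two analytic facts are needed. The first tells us which of
the returned processes are lowest in the hierarchy. The second allows us
to pass from such a process to its parameter.

\subsection{The Grade of a Process}
Each level of a hierarchy is known to make the number of clusters grow
more slowly, by one more logarithm~\cite{TJ10}. We need an almost sure
version of this phenomenon. Let
\[
  \psi(p)=\frac{1}{1+\log(1/p)}\qquad(0<p\leq1)
\]
and let $\psi^d$ be its $d$-th iterate. The function $\psi$ is
increasing and satisfies $p\leq\psi(p)\leq1$.

\begin{definition}
  A purely atomic probability measure $P$ is \Def{$d$-thin} if
  $\sum_a\psi^d(P(a))^\beta<\infty$ for every $\beta>0$, the sum ranging
  over the atoms of $P$. It has \Def{grade} $d\geq0$ if it is $d$-thin
  but not $(d+1)$-thin.
\end{definition}

A $(d+1)$-thin measure is $d$-thin, so the grade is unique when it
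exists. A measure with a grade has infinitely many atoms. If the atoms
can be enumerated so that their masses $p_j$ satisfy
$\log(1/p_j)\sim cj$ for some $c>0$, the grade is $0$.

\begin{lemma}\label{lem:grade}
  Let $n$ be a finitely supported measure and let $G$ have law
  $\DP(\theta P+n)$, with $\theta>0$. If $P=\lambda$ then $G$ a.s.\ has
  grade $0$. If $P$ has grade $d$ then $G$ a.s.\ has grade $d+1$.
\end{lemma}
\begin{proof}
  Let $P=\lambda$. By (D2) and (D3), apart from finitely many atoms and
  a common positive factor, the masses of $G$ are
  $p_j=V_j\prod_{i<j}(1-V_i)$. Both $\log V_1$ and $\log(1-V_1)$ are
  integrable, so the law of large numbers gives
  $\log(1/p_j)\sim j/\theta$ a.s.

  Now let $P$ have grade $d$, and put $T=\theta+|n|$. The measure $G$ is
  a.s.\ carried by the atoms of $P$ and of $n$. Let $a$ be an atom of
  $P$ outside the support of $n$, and put $p=P(a)$ and
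  $\alpha=\theta p$. Then $G(a)$ has density
  \[
    \frac{\Gamma(T)}{\Gamma(\alpha)\Gamma(T-\alpha)}\,
    z^{\alpha-1}(1-z)^{T-\alpha-1},
  \]
  whose constant factor is $O(\alpha)$. Integrating, we find a constant
  $C$, depending only on $T$, such that for $\alpha\leq T/2$ and
  $0<z\leq\frac12$
  \[
    \Pr(G(a)\leq z)\leq Cz^\alpha,\qquad
    \Pr(G(a)>z)\leq C\alpha\log(1/z).
  \]
  Take $z=\exp(1-p^{-2})$ in the first bound and $z=\exp(1-p^{-1/2})$ in
  the second. For all but finitely many atoms, the inequalities
  \begin{equation}\label{eq:sandwich}
    p^2\leq\psi(G(a))\leq p^{1/2}
  \end{equation}
  then fail with probability $O(e^{-\theta/p})+O(p^{1/2})$. This is
  summable over $a$, because $P$ is $0$-thin. By the Borel--Cantelli
  lemma, \eqref{eq:sandwich} holds a.s.\ for all but finitely many $a$.

  It follows that $G$ is $1$-thin. Moreover $\psi(p^2)\geq\psi(p)/2$ and
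  $\psi(p^{1/2})\leq2\psi(p)$, and $p\leq cp'$ implies
  $\psi(p)\leq(1+\log c)\psi(p')$ for $c\geq1$. So for each $e\geq1$,
  the numbers $\psi^{e+1}(G(a))$ and $\psi^e(P(a))$ are within a
  constant factor of each other whenever \eqref{eq:sandwich} holds.
  Thus, for every $e\geq0$, $G$ is $(e+1)$-thin iff $P$ is $e$-thin.
\end{proof}

\subsection{Signed Mixtures of Dirichlet Processes}
Given $0<\varepsilon\leq1$, call a probability measure
\Def{$\varepsilon$-spread} if each of its atoms has mass less than
$\varepsilon$. The next lemma says that a mixture of Dirichlet processes
can be identified from its behaviour on spread measures alone.

\begin{lemma}\label{lem:mixture}
  Let $\mathcal T$ be a finite set of positive reals, no two of which
  differ by an integer. Let $\mu$ be a finite signed measure, carried by
  the measures $M$ on $I$ which have infinite support and satisfy
  $|M|\in\mathcal T$. If $\int\DP(M)\,\mu(dM)$ vanishes on the
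  $\varepsilon$-spread measures, then $\mu=0$.
\end{lemma}
\begin{proof}
  Let $(A_i)_i$ be the partition of $I$ into $2^\ell$ dyadic intervals,
  and let $J$ be a set of more than $1/\varepsilon$ indices. Restrict
  $\mu$ to those $M$ with $|M|=T$ such that $M(A_i)>0$ exactly for
  $i\in J$. Let $\mu_{J,T}$ be the image of this restriction under
  $M\mapsto\alpha=(M(A_i))_{i\in J}$. We first show that $\mu_{J,T}=0$.

  A sample $G$ of $\DP(M)$ a.s.\ charges the same intervals as $M$. If
  these are the intervals in $J$, then $z=(G(A_i))_{i\in J}$ has a
  Dirichlet density on the open simplex. If all $z_i<\varepsilon$ then
  $G$ is $\varepsilon$-spread. The hypothesis therefore gives
  \begin{equation}\label{eq:density}
    \sum_{T\in\mathcal T}\Gamma(T)\int\prod_{i\in J}
    \frac{z_i^{\alpha_i-1}}{\Gamma(\alpha_i)}\;\mu_{J,T}(d\alpha)=0
  \end{equation}
  for almost every $z$ in the simplex with $0<z_i<\varepsilon$. This set
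  is open and nonempty since $|J|>1/\varepsilon$, and by continuity
  \eqref{eq:density} holds everywhere on it. Define
  \[
    \Phi_T(s)=\Gamma(T)\int e^{\langle s,\alpha\rangle}
      \prod_{i\in J}\frac1{\Gamma(\alpha_i)}\;\mu_{J,T}(d\alpha),
    \qquad\qquad\sigma(s)=\sum_{i\in J}e^{s_i}.
  \]
  Each $\Phi_T$ is entire, because $\alpha$ and the factors
  $1/\Gamma(\alpha_i)$ are bounded. Multiply \eqref{eq:density} by
  $\prod_iz_i$ and put $z_i=e^{s_i}/\sigma(s)$. Since $\sum_i\alpha_i=T$
  in the term indexed by $T$, we get
  \begin{equation}\label{eq:monodromy}
    \sum_{T\in\mathcal T}\sigma(s)^{-T}\,\Phi_T(s)=0
  \end{equation}
  on a nonempty open subset of $\Real^J$, hence on all of $\Real^J$ by
  analyticity.

  Fix $s\in\Real^J$ and let one coordinate $w$ vary in the complex
  plane. As $|J|\geq2$, we have $\sigma=e^w+c$ with $c>0$, which has a
  simple zero at $\log c+\mathrm i\pi$. Continue \eqref{eq:monodromy}
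  along a loop which winds $k$ times around this zero and around no
  other. The term indexed by $T$ gets multiplied by
  $e^{-2\pi\mathrm ikT}$. The numbers $e^{-2\pi\mathrm iT}$ are
  distinct, so a Vandermonde argument shows that each $\Phi_T(s)$ is
  $0$. Thus $\Phi_T$ vanishes identically. By uniqueness of Fourier
  transforms, and since $1/\Gamma$ is positive on $(0,\infty)$, we
  conclude that $\mu_{J,T}=0$.

  Finally, let $C$ be an event depending on the masses of finitely many
  dyadic intervals. For large $\ell$, what we have proved gives
  \[
    |\mu(C)|\leq|\mu|\big(\{M\mid M\text{ charges at most }
      1/\varepsilon\text{ of the }2^\ell\text{ intervals}\}\big),
  \]
  where $|\mu|$ is the total variation measure. The right-hand side
  tends to $0$, since the measures $M$ have infinite support. Such
  events $C$ form an algebra generating the $\sigma$-algebra, so
  $\mu=0$.
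\end{proof}

\subsection{Linear Independence of Networks}
The induction removes bound processes one at a time, and records their
menus in the output. To accommodate it, we allow a concrete network to
return a list of menus followed by a list $\pi_1,\dots,\pi_k$ of
processes. A returned dish $a$ is seen as the menu $1a$. Menus range
over fresh dishes and over points of a fixed countable set
$S\subseteq I$. The definitions of a reduced network and of its
denotation are unchanged. The continuation variable is fixed, and we
omit it.

Given \emph{offsets} $h=(h_1,\dots,h_k)$ in $\mathbb N$, the \Def{rank}
of a bound process $G$ in a reduced network is
\[
  \max\{h_i+d\mid G\text{ is the $d$-th ancestor of }\pi_i\},
\]
where each process is its own $0$-th ancestor. The network is
\Def{$(N,h)$-balanced} if the total of each bound process of rank $r$
lies in $[N_r,N_r+1)$. When all offsets are $0$, the rank is the height
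and we recover the earlier notion.

Fix an integer $q\geq1$, a finite set $\Theta$ of positive multiples of
$1/q$, and $0<\varepsilon\leq1$ such that $\varepsilon\theta\leq1/q$ for
all $\theta\in\Theta$. Fix also an environment $\rho$ in which the free
processes are pairwise distinct, $\varepsilon$-spread, and of grade $0$.
An output is \emph{spread} if all its processes are
$\varepsilon$-spread.

\begin{proposition}\label{prop:independent}
  Let $\Nets$ be a countable set of reduced concrete networks with
  outputs of the same sorts, each with at most $b$ bound processes.
  Assume that they are all $(N,h)$-balanced for the same $N$ and $h$,
  that their concentrations lie in $\Theta$, and that their menus have
  weights in $\frac1q\Zed$. Let $(c_n)_{n\in\Nets}$ be absolutely
  summable. If $\sum_nc_n\sem n\rho$ vanishes on the spread outputs,
  then every $c_n$ is $0$.
\end{proposition}
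\begin{proof}
  We use induction on $b$. Suppose the claim fails. After dropping some
  networks, we may assume that $\Nets$ is nonempty and that no $c_n$ is
  $0$.

  \emph{Step 1: fixing the profile.} The \emph{profile} of an output
  records which of its processes are equal to each other, which are
  equal to $\lambda$ or to the value of a given free process, and the
  grades of the remaining ones. For each network the profile is a.s.\
  constant. Indeed, by Lemma~\ref{lem:grade}, every bound process a.s.\
  has a grade determined by the forest, and a child of a bound process
  has a greater grade than its parent. In particular every parameter
  measure $M$ has infinite support, so $\DP(M)$ gives probability $0$ to
  each single measure. Hence a bound process a.s.\ differs from $\lambda$
  and from the free processes. It also a.s.\ differs from any bound
  process which does not descend from it, as one sees by conditioning on
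  the fresh dishes and on all such processes. So two distinct bound
  processes are a.s.\ different. Restricting the signed measure to one
  profile, we may assume that all networks in $\Nets$ have that profile.

  \emph{Step 2: no bound process.} Suppose that no $\pi_i$ is bound. The
  networks are reduced, so they have no bound process at all, and their
  outputs are a.s.\ spread. Fresh dishes a.s.\ take distinct values
  outside $S$, so the network can be read off from its output. The
  measures $\sem n\rho$ are thus carried by pairwise disjoint sets, and
  every $c_n$ is $0$, a contradiction. This covers the case $b=0$.

  \emph{Step 3: from a process to its parameter.} Otherwise, choose a
  position holding a bound process of greatest grade, and let $L$ be the
  set of positions holding the same process. Both can be chosen from the
  profile alone. In a network of $\Nets$, call this process $G$. It has
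  no children: a child would be, or be an ancestor of, a returned
  process of greater grade. Let $M$ be the random parameter measure of
  $G$, and let $Y$ be the output without the positions in $L$. Given $Y$
  and $M$, the law of $G$ is $\DP(M)$.

  The rank of $G$ is $r=\max_{i\in L}h_i$ in every network of $\Nets$.
  So $|M|$ belongs to the finite set
  $\mathcal T=[N_r,N_r+1)\cap\frac1q\Zed$, no two elements of which
  differ by an integer. For a measurable set $B$ of spread values of
  $Y$, put
  \[
    \mu_B(C)=\sum_nc_n\Pr\nolimits_n(Y\in B,\ M\in C).
  \]
  By hypothesis, $\int\DP(M)\,\mu_B(dM)$ vanishes on the
  $\varepsilon$-spread measures. Lemma~\ref{lem:mixture} gives
  $\mu_B=0$. Since rectangles generate the product $\sigma$-algebra,
  \begin{equation}\label{eq:YM}
    \sum_nc_n\,\mathrm{Law}_n(Y,M)\quad
    \text{vanishes on the set where $Y$ is spread.}
  \end{equation}

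  \emph{Step 4: from the parameter to the parent.} Write $M=\theta P+m$,
  where $P$ and $m$ are the values of the parent and of the menu of $G$.
  Define
  \[
    \lfloor M\rfloor=\sum_a\frac{\lfloor qM(a)\rfloor}{q}\,\delta_a,
    \qquad\qquad\kappa(M)=|M|-\big|\lfloor M\rfloor\big|.
  \]
  The masses of $m$ are multiples of $1/q$, so
  $m\leq\lfloor M\rfloor$. Hence $\kappa(M)\leq\theta$, with equality
  iff $m=\lfloor M\rfloor$. Equality holds whenever $P$ is
  $\varepsilon$-spread, because $\varepsilon\theta\leq1/q$.

  Let $\theta_0$ be the greatest concentration of $G$ among the networks
  of $\Nets$, and let $\Nets_0$ be the nonempty set of networks
  attaining it. Consider the set $Z$ of those $M$ such that
  $\kappa(M)=\theta_0$ and $(M-\lfloor M\rfloor)/\theta_0$ is
  $\varepsilon$-spread. For a network outside $\Nets_0$, the event
  $M\in Z$ is empty. For a network in $\Nets_0$, it is the event that
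  $P$ is $\varepsilon$-spread, and on it
  \[
    m=\lfloor M\rfloor,\qquad P=(M-\lfloor M\rfloor)/\theta_0.
  \]
  Restricting \eqref{eq:YM} to $Z$ and applying these two formulas, we
  find that
  \begin{equation}\label{eq:YPm}
    \sum_{n\in\Nets_0}c_n\,\mathrm{Law}_n(Y,P,m)\quad
    \text{vanishes on the set where $Y$ and $P$ are spread.}
  \end{equation}

  \emph{Step 5: removing $G$.} For $n\in\Nets_0$, define $n'$ by
  deleting $G$, returning its parent at the positions in $L$, and
  appending its menu to the returned menus. Then $n'$ is reduced and has
  at most $b-1$ bound processes. Add $1$ to the offsets at the positions
  in $L$. This leaves the ranks of the remaining processes unchanged, so
  the networks $n'$ are all balanced for the new offsets. The map
  $n\mapsto n'$ is injective, since $n$ can be rebuilt from $n'$, $L$
  and $\theta_0$. Now \eqref{eq:YPm} says that
  $\sum_{n\in\Nets_0}c_n\sem{n'}\rho$ vanishes on the spread outputs. By
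  the induction hypothesis $c_n=0$ for all $n\in\Nets_0$, a
  contradiction.
\end{proof}

\section{Completeness and Contextual Equivalence}\label{sec:main}
\subsection{Comparing Normal Forms}
It remains to account for the draws from free processes. Let $t$ and $u$
be $(K,N)$-normal forms. Given $v_0:A\to I$, a concrete network $n$, and
a finite set $F\subseteq I$ containing the image of $v_0$, define
\[
  D(y)=\sum_v\big(W_t(v)(n)-W_u(v)(n)\big)\prod_{c\in\vec c}y_{P_c,v(c)}.
\]
The sum ranges over the maps $v:A\to F$ which agree with $v_0$ on the
free dishes. This is a polynomial in variables $y_{P,s}$, for $P$ a free
process and $s\in F$, and it is homogeneous of degree $K$ in each row
$(y_{P,s})_{s\in F}$.

\begin{lemma}\label{lem:poly}
  If $W_t(v_0)(n)\neq W_u(v_0)(n)$, then $D$ does not vanish on any
  nonempty open subset of the product of simplices defined by
  $y_{P,s}>0$ and $\sum_sy_{P,s}=1$.
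\end{lemma}
\begin{proof}
  The maps $v$ giving the same monomial as $v_0$ are obtained from it by
  permuting draws from the same process. The weights of a normal form
  are invariant under these permutations. So the coefficient of that
  monomial is a positive multiple of $W_t(v_0)(n)-W_u(v_0)(n)$, and
  $D\neq0$. By homogeneity in each row, a polynomial vanishing on such
  an open set would vanish on an open set of the whole space.
\end{proof}

\begin{proposition}\label{prop:weights}
  If two $(K,N)$-normal forms $t,u$ have the same denotation in every
  environment whose free processes are purely atomic, then $W_t=W_u$.
\end{proposition}
\begin{proof}
  Only finitely many networks occur in $t$ and $u$. Choose $q$, $\Theta$
  and $\varepsilon$ as in Section~\ref{sec:hidden} so as to suit them
  all. Fix $v_0$ and $n$. Choose a finite set $F$ containing the image
  of $v_0$, with $|F|>1/\varepsilon$, and distinct points
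  $z_1,z_2,\dots$ outside $F$. Put $S=F\cup\{z_1,z_2,\dots\}$.

  Let $y$ be a point of the product of simplices whose rows are pairwise
  distinct and whose entries are less than $\varepsilon$. Such points
  form a nonempty open set. For $0<\eta<\varepsilon$, let $\rho$ agree
  with $v_0$ on the free dishes, and put
  \[
    \rho(P)=(1-\eta)\sum_{s\in F}y_{P,s}\,\delta_s
           +\eta\sum_{j\geq1}2^{-j}\delta_{z_j}.
  \]
  These measures are pairwise distinct, $\varepsilon$-spread and of
  grade $0$. By the definition of the semantics,
  \[
    0=\sem t\rho-\sem u\rho=\sum_{n'}c_{n'}\sem{n'}\rho,\qquad
    c_{n'}=\sum_v\big(W_t(v)(n')-W_u(v)(n')\big)\prod_{c\in\vec c}\rho(P_c)(v(c)),
  \]
  where $v$ now ranges over the maps $A\to S$ which agree with $v_0$ on
  the free dishes. We have $\sum_{n'}|c_{n'}|\leq2$. Apply
  Proposition~\ref{prop:independent}, with zero offsets, to the networks
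  ending in each continuation variable. It gives $c_n=0$. Letting $\eta$
  tend to $0$, we get $D(y)=0$. By Lemma~\ref{lem:poly},
  $W_t(v_0)(n)=W_u(v_0)(n)$.
\end{proof}

\subsection{Experiments}
A term is \Def{ground} if its only continuation variables are $\yes$ and
$\no$, both without arguments. By Proposition~\ref{prop:nf}, a ground
term with no free parameters is provably equal to $\yes\oplus_r\no$,
where $r$ is its probability of success.

\begin{definition}
  An \Def{experiment} is a finite sequence of substitutions for
  parameters, substitutions for continuation variables, and insertions
  into a term with a hole. Two terms are \Def{contextually equivalent}
  if every experiment which turns them into ground terms with no free
  parameters gives them the same probability of success.
\end{definition}

\begin{proposition}\label{prop:experiment}
  If $\sem t\rho\neq\sem u\rho$ for some $\rho$ whose free processes are
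  purely atomic, then $t$ and $u$ are not contextually equivalent.
\end{proposition}
\begin{proof}
  Let $S$ be the countable set consisting of the values of the free
  dishes and the atoms of the free processes. The two denotations differ
  on the component of some variable $x$. We substitute $\no$ for the
  other variables, and proceed in three stages.

  \emph{Replacing processes by dishes.} On the argument values of $x$,
  consider finite products of functions $\mathbf 1_B(a)$ and $G(B)$,
  where $a$ and $G$ are arguments and $B$ is Borel. These bounded
  functions are closed under products, include the constant $1$, and
  generate the $\sigma$-algebra. By the functional monotone class
  theorem, one of them has different integrals under the two
  denotations. That integral is the probability of an event concerning
  the dish arguments and finitely many independent draws from the
  process arguments. Substitute for $x$ the term which makes these draws
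  and passes all the dishes to a new variable $x'$. The resulting terms
  $t',u'$ still have different denotations at $\rho$.

  \emph{Replacing dishes by tests.} The normal forms of $t'$ and $u'$
  have no bound processes, since their networks are reduced and return
  only dishes. So each denotation is a countable mixture of laws of
  tuples whose entries are points of $S$ or independent uniform points,
  possibly repeated. Such a mixture is determined by the probabilities
  of \emph{patterns}. A pattern says which entries are equal, gives the
  values of those in $S$, and says that the others lie outside $S$. Some
  pattern thus has different probabilities under $t'$ and $u'$. By
  continuity of measures, this remains true when ``outside $S$'' is
  replaced by ``outside $S_0$'', for a large enough finite
  $S_0\subseteq S$ containing the specified values. Add a dish parameter
  for each point of $S_0$. The modified pattern is then recognised by
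  equality tests. Substituting them for $x'$, we get ground terms
  $t'',u''$ with different denotations.

  \emph{Closing the parameters.} Put $t''$ and $u''$ in normal form.
  Their only networks are $\yes$ and $\no$, and by
  Proposition~\ref{prop:sound} their weights differ at some $v_0$. Take
  $n=\yes$ in Lemma~\ref{lem:poly}, and choose a rational point $y$ of
  the product of simplices with $D(y)\neq0$. Draw from $*$ one dish for
  each $s\in F$, also written $s$, and substitute these for the free
  dishes according to $v_0$. Then bind each free process $P$ by
  \[
    P\Leftarrow *+\textstyle\sum_{s\in F}(k\,y_{P,s})\,s,
  \]
  where $k$ is a positive integer. By conjugacy, the $j$-th draw from
  $P$ equals $s$ with conditional probability $(k\,y_{P,s}+e)/(k+j)$,
  where $e<j$ is the number of earlier draws from $P$ equal to $s$. As
  $k$ grows, the draws therefore converge in law to independent draws
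  with probabilities $y_{P,s}$. The difference between the two
  probabilities of success tends to $D(y)$, and is nonzero for large
  $k$.
\end{proof}

\begin{remark}
  For terms with no free parameters, $S$ is empty and the last stage is
  void. The separating experiment then only draws dishes and compares
  them. So the menus, which we added to the interface in order to state
  conjugacy, give contexts no extra power over such terms.
\end{remark}

All the pieces are now in place.

\begin{theorem}\label{thm:main}
  For any terms $t$ and $u$, the following are equivalent, and it is
  decidable whether they hold:
  \begin{enumerate}
  \item $\vdash t=u$;
  \item $\sem t\rho=\sem u\rho$ for every environment $\rho$;
  \item $t$ and $u$ are contextually equivalent.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Experiments preserve provable equality, so (1) implies (2) and (3) by
  Proposition~\ref{prop:sound}. Each of (2) and (3) implies that the
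  denotations agree whenever the free processes are purely atomic, the
  latter by Proposition~\ref{prop:experiment}. In that case, the normal
  forms given by Proposition~\ref{prop:nf} have the same weights by
  Proposition~\ref{prop:weights}, and (1) follows. To decide the three
  conditions, compute these normal forms and compare the weights in each
  branch.
\end{proof}

As for the Beta-Bernoulli process~\cite{SSYAFR18}, it follows that the
theory cannot be extended without damaging finite probability.

\begin{corollary}
  If an unprovable equation is added to the axioms, then
  $x\oplus_ry=x\oplus_{r'}y$ becomes provable for some $r\neq r'$.
\end{corollary}
\begin{proof}
  Apply a separating experiment to the new equation, normalise both
  sides, and substitute $x$ and $y$ for $\yes$ and $\no$.
\end{proof}

\subsection{Finite Dirichlet Distributions}
Infinite support was used in both lemmas of Section~\ref{sec:hidden},
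and it cannot be dispensed with. Extend the calculus with binders
$P\Leftarrow m$, for $m$ a nonempty menu, interpreted by $\DP(\rho(m))$.
These create finite Dirichlet distributions. We give them the same
axioms, with $\theta=0$ and with the first summand of conjugacy omitted.

\begin{proposition}
  In the extended calculus, the equation
  \begin{multline*}
    \new{P}{a+b}\new{G}{2P}x(G)\;=\\
    \big(\new{P}{a+b}\new{G}{P+a}x(G)\big)\oplus_{1/2}
    \big(\new{P}{a+b}\new{G}{P+b}x(G)\big)
  \end{multline*}
  holds in every environment, but is not provable.
\end{proposition}
\begin{proof}
  If $a$ and $b$ have the same value, $G$ is the Dirac measure at that
  value on both sides. Otherwise $p=P(a)$ is uniform on $[0,1]$. On the
  left, the parameter $(2p,2-2p)$ of $G$ is uniform on the segment from
  $(0,2)$ to $(2,0)$. On the right, the parameters $(p+1,1-p)$ and
  $(p,2-p)$ are uniform on the two halves of this segment. So the
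  equation is valid.

  Now modify the model so that a process is a probability measure
  together with a number. Each binder attaches its concentration to the
  process it creates, $*$ carries $0$, and the numbers have no effect on
  any operation. All the axioms remain sound, since none of them changes
  the concentration of a process passed to a continuation. In this model
  the left-hand side returns the number $2$, and the right-hand side
  returns $1$.
\end{proof}

\section{Conclusion}
We have shown that commutativity, discardability and conjugacy, over the
laws of names and finite probability, capture all valid equations
between first-order programs over hierarchical Dirichlet processes, and
that these equations are decidable. The reason is that the law of the
returned values remembers the whole hidden hierarchy, up to the updates
which conjugacy itself describes. This is a property of the
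nonparametric setting, and it fails for finite Dirichlet distributions.

Several questions remain. We do not know which axioms have to be added
in the finite case. Nor does our proof cover processes with several
parents, whose parameter measure is harder to split, or hierarchical
Pitman--Yor processes, for which a different identifiability argument
would be needed. Finally, we have made no attempt to determine the
complexity of the decision problem.

\begin{thebibliography}{99}

\bibitem{AFKKMRSY24}
N.~Ackerman, C.~Freer, Y.~Kaddar, J.~Karwowski, S.~Moss, D.~Roy,
S.~Staton, and H.~Yang.
Probabilistic programming interfaces for random graphs: Markov
categories, graphons, and nominal sets.
\emph{Proc. ACM Program. Lang.}, 8(POPL), 2024.

\bibitem{Ant74}
C.~E. Antoniak.
Mixtures of Dirichlet processes with applications to Bayesian
nonparametric problems.
\emph{Ann. Statist.}, 2(6):1152--1174, 1974.

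\bibitem{Fer73}
T.~S. Ferguson.
A Bayesian analysis of some nonparametric problems.
\emph{Ann. Statist.}, 1(2):209--230, 1973.

\bibitem{GV17}
S.~Ghosal and A.~van der Vaart.
\emph{Fundamentals of Nonparametric Bayesian Inference}.
Cambridge University Press, 2017.

\bibitem{GMRBT08}
N.~Goodman, V.~Mansinghka, D.~Roy, K.~Bonawitz, and J.~Tenenbaum.
Church: a language for generative models.
In \emph{Proc. UAI}, 2008.

\bibitem{JLSY21}
P.~Jung, J.~Lee, S.~Staton, and H.~Yang.
A generalization of hierarchical exchangeability on trees to directed
acyclic graphs.
\emph{Annales Henri Lebesgue}, 4, 2021.

\bibitem{Ngu16}
X.~Nguyen.
Borrowing strength in hierarchical Bayes: posterior concentration of the
Dirichlet base measure.
\emph{Bernoulli}, 22(3), 2016.

\bibitem{PTSZ25}
R.~Piedeleu, M.~Torres-Ruiz, A.~Silva, and F.~Zanasi.
A complete axiomatisation of equivalence for discrete probabilistic
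programming.
In \emph{Proc. ESOP}, 2025. arXiv:2408.14701.

\bibitem{SSSW21}
M.~Sabok, S.~Staton, D.~Stein, and M.~Wolman.
Probabilistic programming semantics for name generation.
\emph{Proc. ACM Program. Lang.}, 5(POPL), 2021.

\bibitem{Set94}
J.~Sethuraman.
A constructive definition of Dirichlet priors.
\emph{Statistica Sinica}, 4(2):639--650, 1994.

\bibitem{Sta13}
S.~Staton.
Instances of computational effects: an algebraic perspective.
In \emph{Proc. LICS}, 2013.

\bibitem{SSYAFR18}
S.~Staton, D.~Stein, H.~Yang, N.~L. Ackerman, C.~E. Freer, and D.~M. Roy.
The Beta-Bernoulli process and algebraic effects.
In \emph{Proc. ICALP}, 2018. arXiv:1802.09598.

\bibitem{Sto49}
M.~H. Stone.
Postulates for the barycentric calculus.
\emph{Ann. Mat. Pura Appl.}, 29:25--30, 1949.

\bibitem{TJ10}
Y.~W. Teh and M.~I. Jordan.
Hierarchical Bayesian nonparametric models with applications.
In \emph{Bayesian Nonparametrics}. Cambridge University Press, 2010.

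\bibitem{TJBB06}
Y.~W. Teh, M.~I. Jordan, M.~J. Beal, and D.~M. Blei.
Hierarchical Dirichlet processes.
\emph{J. Amer. Statist. Assoc.}, 101(476):1566--1581, 2006.

\bibitem{Tei61}
H.~Teicher.
Identifiability of mixtures.
\emph{Ann. Math. Statist.}, 32(1):244--248, 1961.

\end{thebibliography}

\end{document}
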